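\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{a4}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\BR}{\operatorname{BR}}

\title{Strategic Complementarities and Equilibrium Existence in Large Bayesian Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balbus, Greinecker, Reffett, and Wo\'zny show that the extremal interim correlated rationalizable actions of a continuous supermodular large game form Bayes--Nash equilibria on compact type spaces. We prove this for all measurable type spaces and for payoffs that are merely measurable in the state and in the behavior of the population. Elimination ends after $\omega_1$ rounds and the equilibria are universally measurable. A regime change game shows that countably many rounds and Borel strategies do not suffice. For finitely many characteristics, rich payoff uncertainty, and finite actions or continuous payoffs, we then determine exactly which games have an equilibrium on the canonical type space. An irreducible game has one if and only if it is supermodular for some ordering of the actions.
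\end{abstract}

\section{Introduction}

An analyst who does not want to restrict higher-order beliefs needs a theory of behavior that works on every type space. Games with strategic complementarities have such a theory. Iterated elimination produces upper and lower bounds on behavior, and these bounds are themselves equilibria. \citet*{BGRW}, henceforth BGRW, established this for games with a continuum of players. They assume that payoffs are continuous and supermodular and that the type space is compact and continuous.

Their theorem raises two questions. The first is whether continuity is needed. In the standard model of regime change, as in \citet*{AHP}, payoffs jump when the mass of attackers reaches a threshold, so the theorem does not cover this leading example of a global game. The second is whether complementarities are needed, or whether some much larger class of games has equilibria for all hierarchies of beliefs.

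We show that no continuity in the state or in the behavior of others is needed, and no topology on the type space. Theorem \ref{selfrat} says that iterated elimination ends by the first uncountable ordinal $\omega_1$, and that its outcome depends only on hierarchies of beliefs. Theorem \ref{equilibrium} says that the extremal surviving actions form equilibria whenever extremal best replies are monotone. The difficulty is that an infimum of uncountably many measurable strategies need not be measurable, and there is no prior whose null sets could be ignored. We show that the infimum is nevertheless universally measurable. In the standard regime change game, all $\omega_1$ rounds are needed. If ties in that game are settled by a fair coin, there is no Borel equilibrium at all.

The answer to the second question is that complementarities are essentially necessary, even for the existence of a single equilibrium. Call a game \emph{frustrated} if some change of action sets off a chain of incentives that ends by favoring the reverse change. This property refers to payoffs only and presupposes no order. Theorem \ref{dichotomy} treats games with finitely many characteristics and either finitely many actions or continuous payoffs. If such a game is not frustrated, it has a pure equilibrium on every type space. If it is frustrated and payoff uncertainty is rich, it has no equilibrium on the canonical type space, pure or mixed. For irreducible games, the absence of frustration is the same as supermodularity for some ordering of the actions. In particular, a one-population binary game with dominance regions has an equilibrium on the canonical type space if and only if it is supermodular.\bigskip

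We now turn to related work. Interim correlated rationalizability is due to \citet*{DFM} and was extended to compact action spaces with continuous payoffs by \citet{WY}. \citet{Lipman} noticed that elimination can be transfinite. For complete information games with Polish strategy spaces and bounded continuous payoffs, \citet{Arieli} proved that $\omega_1$ rounds suffice and may be needed, and related the outcome to common belief in rationality. \citet{Zoble} extends the latter result to more general best-reply relations. Theorem \ref{selfrat} carries this approach over to large Bayesian games.

The iteration behind Theorem \ref{equilibrium} is that of \citet{Vives} and \citet{MR}, continued transfinitely as in \citet{Echenique}. Apart from BGRW, the closest result is that of \citet{VZ}, who allows measurable type spaces but has finitely many players and payoffs that are continuous in actions. \citet*{BDRW} treat large supermodular games with a more special information structure. \citet{KS} allow discontinuous payoffs without a common prior, but require all beliefs to be dominated by one product measure.

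\citet{Simon} and \citet{Hellman} gave particular Bayesian games without measurable equilibria, and \citet{FM} gave one on a universal type space. The negative half of Theorem \ref{dichotomy} uses the shift argument of Simon, Hellman, and \citet{Levy}. What is new is that the argument can be carried out inside every rich frustrated game, and that frustration is the only obstruction. \citet{HL} ask the complementary question of which common knowledge structures guarantee existence for all payoffs. Frustration is modeled on imbalance in signed graphs \citep{Harary}.

\section{Preliminaries}

For a measurable space $\Omega$, the set $\Delta(\Omega)$ of probability measures carries the $\sigma$-algebra generated by the evaluation maps. For Polish $\Omega$ it also carries the weak topology. The Dirac measure at $z$ is $\delta_z$. A measure is \emph{concentrated on} a set if that set has a measurable subset of measure one.

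A set or map is \emph{universally measurable} if it is measurable for the completion of every probability measure. Such maps are closed under composition. If $g$ is bounded and universally measurable, then so is $P\mapsto\int g\,\mathrm dP$. The word ``measurable'' alone always refers to the uncompleted $\sigma$-algebra.

We use the following facts about standard Borel spaces; see \citet{Kechris}.
\begin{itemize}
\item[(D1)] Analytic sets are universally measurable. They are preserved by countable intersections and by Borel images and preimages. If $R$ is analytic, so is $\{P\mid P(R)=1\}$.
\item[(D2)] An analytic subset of a product has a universally measurable selection on its projection (Jankov--von Neumann).
\item[(D3)] A Borel set with compact sections in a Polish space has a Borel projection (Novikov).
\item[(D4)] A well-founded analytic relation has countable rank (Kunen--Martin).
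\item[(D5)] For an inverse sequence of spaces $\Omega_n$ with Borel bonding maps, taking marginals identifies $\Delta(\varprojlim\Omega_n)$ with $\varprojlim\Delta(\Omega_n)$ (Kolmogorov).
\end{itemize}

\section{Large Bayesian games}

We use the model of BGRW with weaker regularity assumptions. The spaces $C$ of \emph{characteristics} and $S$ of \emph{states of nature} are Polish, and characteristics have distribution $\nu$. The action space $A$ is compact metrizable. The correspondence $\mc A:C\to2^A$ of available actions has a Borel graph and nonempty compact values. We write $\Delta_\nu$ for measures with $C$-marginal $\nu$. The set $M$ of \emph{action profiles} consists of the elements of $\Delta_\nu(C\times A)$ concentrated on the graph of $\mc A$.

The \emph{payoff function} $v:C\times A\times S\times M\to\mathbb R$ is Borel, bounded for each fixed $c$, and upper semicontinuous in the player's own action. The last condition guarantees that best replies exist and is vacuous for finite $A$. We call the game \emph{continuous} if $v(c,\cdot,s,\cdot)$ is continuous on $A\times M$ for all $c$ and $s$. This is assumed only where stated.

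A \emph{conjecture} is an element $\rho$ of $\Delta(S\times M)$. Let
\[V(c,a,\rho)=\int v(c,a,s,m)\,\mathrm d\rho(s,m),\qquad \BR(c,\rho)=\operatorname*{argmax}_{a\in\mc A(c)}V(c,a,\rho).\]
The function $V$ is Borel, and it is upper semicontinuous in $a$ by Fatou's lemma. So $\BR$ has nonempty compact values. The maximal value is Borel by (D3), so $\BR$ has a Borel graph.

A \emph{type space} $(T,\sigma,\tau)$ consists of an arbitrary measurable space $T$ and measurable maps $\sigma:T\to S$ and $\tau:T\to\Delta_\nu(X)$, where $X=C\times\Delta(T)$. We call $x=(c,\beta)\in X$ a \emph{type}. The population that this type expects on average is given by the kernel
\[\Pi(x,E)=\int\tau(t)(E)\,\mathrm d\beta(t).\]

There is a standard Borel \emph{canonical type space} $(T^*,\sigma^*,\tau^*)$ of hierarchies of beliefs; see Appendix 3. Stars mark objects that belong to it. Every type space has a measurable map $H:T\to T^*$ such that, with $\hat H(c,\beta)=(c,\beta\circ H^{-1})$,
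\begin{equation}\label{morphism}
\sigma^*(H(t))=\sigma(t),\qquad \tau^*(H(t))=\tau(t)\circ\hat H^{-1}.
\end{equation}

\section{Interim correlated rationalizability}

Let $Y=\{(c,\beta,a)\in X\times A\mid a\in\mc A(c)\}$. We identify correspondences with their graphs. A \emph{$\beta$-scenario} is a measure $\mu\in\Delta(T\times\Delta(Y))$ with $T$-marginal $\beta$ such that, for every measurable $E\subseteq X$,
\[\kappa\big((E\times A)\cap Y\big)=\tau(t)(E)\quad\text{for $\mu$-almost all }(t,\kappa).\]
It induces a conjecture $\rho_\mu$, the joint law of $\sigma(t)$ and the $C\times A$-marginal of $\kappa$. We write $\bar\mu=\int\kappa\,\mathrm d\mu(t,\kappa)$. For any $R\subseteq Y$, let
\[\begin{split}\Gamma(R)=\big\{(c,\beta,a)\mid{}& a\in\BR(c,\rho_\mu)\text{ for some $\beta$-scenario }\mu\\&\text{with $\bar\mu$ concentrated on }R\big\}.\end{split}\]
We say that $R$ \emph{rationalizes itself} if $R=\Gamma(R)$. Let $\mc S_0=Y$ and $\mc S_{\alpha+1}=\Gamma(\mc S_\alpha)$, and take intersections at limit ordinals. The actions in $\mc S(x)$, where $\mc S=\mc S_{\omega_1}$, are \emph{interim correlated rationalizable} for $x$. Since $\Gamma$ is monotone, the sets $\mc S_\alpha$ decrease, and induction gives
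\begin{equation}\label{post}
R\subseteq\Gamma(R)\quad\Longrightarrow\quad R\subseteq\mc S.
\end{equation}

\begin{theorem}\label{selfrat}
On every type space, $\mc S$ is the largest correspondence that rationalizes itself. For every $\alpha\le\omega_1$, the set $\mc S^*_\alpha$ is analytic and $\mc S_\alpha(x)=\mc S^*_\alpha(\hat H(x))$ for all $x$.
\end{theorem}

Under the assumptions of BGRW, the finite stages above are theirs, and their Theorem 1 says that $\mc S_\omega$ rationalizes itself. The two solution concepts then agree.

\section{Strategic complementarities and extremal equilibria}

A \emph{strategy profile} is a universally measurable map $\xi:X\to\Delta(A)$ such that $\xi(c,\beta)$ is concentrated on $\mc A(c)$. Players of the same type may thus choose different actions. A \emph{pure} profile has only Dirac values and is treated as a map into $A$. Let $m_\xi(t)$ be the $C\times A$-marginal of $\tau(t)\otimes\xi$, and let $\rho_\xi(\beta)$ be the law of $(\sigma(t),m_\xi(t))$ under $\beta$. The maps $m_\xi$ and $\rho_\xi$ are universally measurable, and they are measurable if $\xi$ is.

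The profile $\xi$ is an \emph{(interim Bayes--Nash) equilibrium} if $\xi(c,\beta)$ is concentrated on $\BR(c,\rho_\xi(\beta))$ for every type $(c,\beta)$. By (\ref{morphism}), an equilibrium $\xi^*$ on the canonical type space induces the equilibrium $\xi^*\circ\hat H$ on any other. Existence on the canonical type space is therefore the same as existence on all type spaces.

\begin{lemma}\label{eqrat}
Let $R\subseteq Y$ be universally measurable, and let $\xi$ be a strategy profile with $\xi(x)$ concentrated on $R(x)$ for all $x$. Then $\BR(c,\rho_\xi(\beta))\subseteq\Gamma(R)(c,\beta)$ for all $(c,\beta)$. Every best reply to an equilibrium is interim correlated rationalizable.
\end{lemma}

Now let $\succeq$ be a closed partial order on $A$. It induces stochastic orders on action profiles and on conjectures, which are described in Appendix 1. The game has \emph{monotone best replies} if all sets $\mc A(c)$ and $\BR(c,\rho)$ have a largest and a smallest element, and those of $\BR(c,\rho)$ are nondecreasing in $\rho$. This is an ordinal condition in the spirit of \citet{MS}. It follows from the assumptions of BGRW, under which $A$ is a lattice and
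\begin{itemize}
\item[(i)] each $\mc A(c)$ is a sublattice;
\item[(ii)] $v(c,\cdot,s,m)$ is supermodular on $\mc A(c)$;
\item[(iii)] $v(c,a,s,m)-v(c,a',s,m)$ is nondecreasing in $m$ whenever $a\succeq a'$ in $\mc A(c)$.
\end{itemize}

\begin{lemma}\label{topkis}
A game that satisfies (i)--(iii) has monotone best replies.
\end{lemma}

\begin{theorem}\label{equilibrium}
Suppose the game has monotone best replies. On every type space, each $\mc S(x)$ has a largest element $\bigvee\mc S(x)$ and a smallest element $\bigwedge\mc S(x)$, and $\bigvee\mc S$ and $\bigwedge\mc S$ are equilibria. If the game is continuous, they are measurable and equal $\bigvee\mc S_\omega$ and $\bigwedge\mc S_\omega$.
\end{theorem}

The last sentence contains Theorem 2 of BGRW. By Lemma \ref{eqrat}, every equilibrium lies between $\bigwedge\mc S$ and $\bigvee\mc S$. So the equilibrium is unique exactly when every type has a unique rationalizable action.

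\section{Existence on the canonical type space}

In this section, no order on actions is given. A \emph{switch} of characteristic $c$ is a triple $p=(c,a,a')$ with $a,a'\in\mc A(c)$, read as a move from $a'$ to $a$. It is \emph{trivial} if $a=a'$. Its reverse is $-p=(c,a',a)$, and its gain is
\[d_p(s,m)=v(c,a,s,m)-v(c,a',s,m).\]
We say that $p=(c,a,a')$ \emph{encourages} a switch $q$, and write $p\to q$, if
\begin{equation}\label{arrow}
d_q\big(s,m^\circ+\eta\delta_{(c,a)}\big)>d_q\big(s,m^\circ+\eta\delta_{(c,a')}\big)
\end{equation}
for some state $s$, some $\eta>0$, and some nonnegative measure $m^\circ$ for which both arguments are action profiles. In words, there is a situation in which a group that makes the switch $p$ raises the gain from $q$. Note that $p\to q$ if and only if $-p\to-q$. The game is \emph{frustrated} if there is a path
\[p_0\to p_1\to\dots\to p_n=-p_0,\qquad n\ge1.\]
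The game is \emph{rich} if the following two conditions hold.
\begin{itemize}
\item[(R1)] There is a Borel map $(c,a)\mapsto s(c,a)$ on the graph of $\mc A$ such that, for every $m$, the action $a$ is the unique maximizer of $v(c,\cdot,s(c,a),m)$ on $\mc A(c)$.
\item[(R2)] For every switch $(c,a,a')$, there is a conjecture $\rho$ with $\BR(c,\rho)=\{a,a'\}$.
\end{itemize}
Condition (R1) asks for dominance regions. With two actions it implies (R2), as one sees by mixing the two dominance states.

\begin{theorem}\label{dichotomy}
Let $C$ be finite, and suppose that $A$ is finite or the game is continuous.
\begin{itemize}
\item[(a)] If the game is not frustrated, it has a pure equilibrium on every type space.
\item[(b)] If the game is frustrated and rich, it has no equilibrium on the canonical type space.
\end{itemize}
\end{theorem}

Say that $c$ \emph{influences} $c'$ if a switch of $c$ encourages a switch of $c'$. The game is \emph{irreducible} if a chain of influence leads from every characteristic to every other, and every nontrivial switch both encourages some switch and is encouraged by some switch.

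\begin{corollary}\label{supermodular}
Let the game be as in Theorem \ref{dichotomy}, rich, and irreducible. It has an equilibrium on the canonical type space if and only if the sets $\mc A(c)$ carry closed linear orders for which (iii) holds.
\end{corollary}

Conditions (i) and (ii) are automatic for linear orders. In this class of games, the complementarity assumption of BGRW is thus necessary as well as sufficient, up to a relabeling of each characteristic's actions.

\begin{remark}
Some richness is needed in (b), since a frustrated game may have an action that is dominant in every state. But every game can be made rich without changing the relation $\to$. For a compatible metric $D$ on $A$, add for each $b\in A$ a state with payoffs $-\sqrt{D(a,b)}$, independent of what others do. These states give (R1), and even mixtures of two of them give (R2). So a game as in Theorem \ref{dichotomy} is unfrustrated exactly when it has equilibria on all type spaces after these states are added.
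\end{remark}

The finiteness of $C$ cannot be dropped from Theorem \ref{dichotomy}.

\begin{proposition}\label{infinite}
There is a rich, continuous, unfrustrated game with $C$ countable and $A$ and $S$ finite that has no equilibrium on the canonical type space.
\end{proposition}

\section{Example: Investment with congestion}

In this section and the next, there is one characteristic, which we suppress, and $A=\{0,1\}$. Action $0$ pays zero. Action $1$ pays $d(s,\vartheta)$, where $\vartheta$ is the fraction of players choosing $1$ and $d$ is bounded and Borel.

\begin{proposition}\label{binary}
Suppose that each action is strictly dominant in some state. There is an equilibrium on the canonical type space if and only if $d(s,\cdot)$ is nondecreasing for every $s$.
\end{proposition}
\begin{proof}
The game is rich, and its only nontrivial switches are the move $p$ from $0$ to $1$ and its reverse. So it is frustrated exactly when $p\to-p$, that is, when $d(s,\vartheta')<d(s,\vartheta)$ for some $s$ and some $\vartheta'>\vartheta$. Apply Theorem \ref{dichotomy}.
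\end{proof}

For instance, add a congestion cost to the investment game of BGRW, so that $S=[-1,2]$ and $d(s,\vartheta)=s+\vartheta-1-k\vartheta^2$ with $k\in[0,1]$. An equilibrium on the canonical type space exists if and only if $k\le1/2$.

\section{Example: Regime change}

Let $S=[-1,2]$, read action $1$ as an attack, and let
\[d(s,\vartheta)=\begin{cases}1&\text{if }\vartheta>s,\\ \theta&\text{if }\vartheta=s,\\-1&\text{if }\vartheta<s.\end{cases}\]
For $\theta=1$, this is the standard game in which the regime falls when $\vartheta\ge s$. For $\theta=0$, a tie is settled by a fair coin. Theorem \ref{equilibrium} applies to both games, and they show that it is sharp.

\begin{proposition}\label{regime}
The following hold on the canonical type space.
\begin{itemize}
\item[(a)] For $\theta=0$, no equilibrium is Borel measurable.
\item[(b)] For $\theta\in\{0,1\}$, the equilibrium $\bigwedge\mc S$ is not Borel measurable. For every countable $\alpha$, we have $\mc S_\alpha\ne\mc S$, and $\bigwedge\mc S_\alpha$ is not an equilibrium.
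\end{itemize}
\end{proposition}
\begin{proof}
We use the classical coding of Borel sets by trees. Let $Z$ be the compact metrizable space of all maps from finite sequences of positive integers to the set of labels $\{0,1,\vee,\wedge\}$. The \emph{root} of $z$ is $z(\emptyset)$. Its $n$th subtree $z^n$ is given by $z^n(k_1,\dots,k_l)=z(n,k_1,\dots,k_l)$. Call $f:Z\to\{0,1\}$ a \emph{valuation} if $f(z)$ equals $0$, $1$, $\max_nf(z^n)$, or $\min_nf(z^n)$ when the root is $0$, $1$, $\vee$, or $\wedge$, respectively.

No valuation $f$ is Borel. To see this, consider the sets $E\subseteq Z$ such that $1_E=f\circ g$ for some continuous $g:Z\to Z$. They include the clopen sets. They are closed under countable unions and intersections: given maps $g_n$, let $g(z)$ have root $\vee$ or $\wedge$ and subtrees $g_n(z)$. As $Z$ is zero-dimensional, every Borel set is therefore a continuous preimage of $f^{-1}(1)$. If $f$ were Borel, the Borel hierarchy of $Z$ would end at a countable level, contrary to \citet[Theorem 22.4]{Kechris}.

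Let $T=S\times\Delta(Z)$, let $\sigma$ be the projection, and let $q_z=\sum_n2^{-n}\delta_{z^n}$. Define beliefs $\beta_z\in\Delta(T)$ by the following table.
\[\begin{array}{c|c|c}
\text{root of }z&\theta=0&\theta=1\\\hline
0&\delta_{(2,q_z)}&\delta_{(2,q_z)}\\[2pt]
1&\delta_{(-1,q_z)}&\delta_{(-1,q_z)}\\[2pt]
\vee&\frac23\delta_{(0,q_z)}+\frac13\delta_{(2,q_z)}&\frac12\delta_{(-1,q_z)}+\sum_n2^{-n-1}\delta_{(1,\delta_{z^n})}\\[2pt]
\wedge&\frac23\delta_{(1,q_z)}+\frac13\delta_{(-1,q_z)}&\delta_{(1,q_z)}
\end{array}\]
Let $\tau(s,q)$ be the image of $q$ under the continuous map $z\mapsto\beta_z$. By (\ref{morphism}) and Theorem \ref{selfrat}, it suffices to prove the claims for this type space. Given an equilibrium, let $f(z)$ be the probability that $\beta_z$ attacks. At a state $(s,q_z)$ we have $\vartheta=\sum_n2^{-n}f(z^n)$. Roots $0$ and $1$ force $f(z)=0$ and $f(z)=1$.

Let $\theta=0$. With root $\vee$, attacking pays $1/3$ if $\vartheta>0$ and $-1/3$ otherwise. With root $\wedge$, it pays $1/3$ if $\vartheta=1$ and $-1/3$ otherwise. So $f$ is a valuation, which proves (a).

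Let $\theta=1$ and take the equilibrium $\bigwedge\mc S$. By Lemma \ref{eqrat}, a type attacks in it only if attacking is strictly better. With root $\vee$, attacking pays $\sum_n2^{-n}f(z^n)$. With root $\wedge$, it pays $1$ if $\vartheta=1$ and $-1$ otherwise. Again $f$ is a valuation. So $\bigwedge\mc S$ is not Borel in either game.

Finally, $\bigwedge\mc S_\alpha$ is Borel for countable $\alpha$ by Remark \ref{finiteA} in Appendix 2, so it differs from $\bigwedge\mc S$. If it were an equilibrium, it would be a selection of $\mc S\subseteq\mc S_\alpha$ and hence equal to $\bigwedge\mc S$.
\end{proof}

\section{Discussion}

Uncountably many rounds are needed only because every type has to be treated at once. The proof of Theorem \ref{equilibrium} shows that, for any one distribution of types, the extremal actions are settled almost surely at some countable stage. An analyst with a prior can therefore use a measurable version of an extremal equilibrium, at the cost of optimality on a null set.

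Theorem \ref{dichotomy} concerns existence for all hierarchies of beliefs. A frustrated game may well have equilibria on the particular type space used in an application, and we do not claim that the type space in our proof has a common prior. For infinitely many characteristics, Theorem \ref{equilibrium} still gives a sufficient condition, but we have no characterization. The example behind Proposition \ref{infinite} shows that one would have to account for infinite chains of influence.

\section{Appendix 1: Orderings and fixed points}

For action profiles, $m\succeq m'$ means that $m$ and $m'$ are the laws of random pairs $(c,a)$ and $(c,a')$ with $a\succeq a'$ almost surely. For conjectures, $\rho\succeq\rho'$ means that they are the laws of random pairs $(s,m)$ and $(s,m')$ with $m\succeq m'$ almost surely. By \citet*[Theorem 1]{KKO}, these are the orders used by BGRW.

Let $B$ be compact metrizable with a closed partial order. Every nonincreasing net in $B$ converges to its infimum, because each cluster point is a greatest lower bound. Whenever $b'\not\succeq b$, some continuous nondecreasing $g:B\to[0,1]$ has $g(b)>g(b')$ \citep{Nachbin}. By second countability, a sequence of such functions $g_n$ serves all such pairs. Then $h=\sum_n2^{-n}g_n$ is continuous and strictly increasing.

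Given a sequence of continuous functions that separates the points of a compact metrizable space, each nonempty compact subset has a unique lexicographic maximizer. For a correspondence with Borel graph and nonempty compact values, repeated use of (D3) shows that this maximizer is a Borel selection. Starting the sequence with $h$ shows that largest elements, when they always exist, form a Borel selection.

The next lemma drives both existence results.

\begin{lemma}\label{fixed}
Fix a type space and closed sets $B_x\subseteq B$ for $x\in X$. Let $F$ be the set of universally measurable maps $\zeta:X\to B$ with $\zeta(x)\in B_x$ for all $x$. Suppose that $\Phi:F\to F$ satisfies, for every $x$,
\begin{equation}\label{local}
\zeta\succeq\zeta'\quad\Pi(x,\cdot)\text{-almost surely}\quad\Longrightarrow\quad\Phi\zeta(x)\succeq\Phi\zeta'(x).
\end{equation}
Let $\zeta_0\in F$ satisfy $\zeta_0\succeq\Phi\zeta_0$. Put $\zeta_{\alpha+1}=\Phi\zeta_\alpha$ and take pointwise limits at limit ordinals. Then $\langle\zeta_\alpha\rangle_{\alpha\le\omega_1}$ is a nonincreasing family in $F$, and $\Phi\zeta_{\omega_1}=\zeta_{\omega_1}$.
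\end{lemma}
\begin{proof}
By (\ref{local}), $\Phi$ is monotone. So the inequality $\zeta_\alpha\succeq\Phi\zeta_\alpha$ passes to successors. At a countable limit $\lambda$, the map $\zeta_\lambda$ is a sequential limit and lies in $F$. Moreover, $\Phi\zeta_\lambda\preceq\zeta_{\alpha+1}$ for all $\alpha<\lambda$, so $\Phi\zeta_\lambda\preceq\zeta_\lambda$. Thus the family is well defined and nonincreasing, and $\zeta_{\omega_1}(x)\in B_x$.

Fix $P\in\Delta(X)$ and let $Q=\sum_{n\ge0}2^{-n-1}P\Pi^n$. Then $P\le2Q$ and $Q\Pi\le2Q$. The real numbers $\int h\circ\zeta_\alpha\,\mathrm dQ$ are nonincreasing in $\alpha$ and cannot drop at uncountably many steps. Since $h$ is strictly increasing, there are a countable $\alpha$ and a measurable $Q$-null set $N_0$ outside which $\zeta_{\alpha+1}=\zeta_\alpha$. Let
\[N_{n+1}=N_n\cup\{x\mid\Pi(x,N_n)>0\},\qquad N=\bigcup_nN_n.\]
These sets are measurable, and they are $Q$-null because $Q\Pi\le2Q$. For $x\notin N$ we have $\Pi(x,N)=0$.

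Suppose $\zeta\in F$ agrees with $\zeta_\alpha$ outside $N$. Applying (\ref{local}) in both directions gives
\begin{equation}\label{stable}
\Phi\zeta(x)=\Phi\zeta_\alpha(x)=\zeta_\alpha(x)\quad\text{for all }x\notin N.
\end{equation}
By transfinite induction, all later iterates, including $\zeta_{\omega_1}$, agree with $\zeta_\alpha$ outside the single $P$-null set $N$. As $P$ was arbitrary, $\zeta_{\omega_1}\in F$. Finally, given $x$, take $P=\delta_x$. Then $x\notin N$, and (\ref{stable}) gives $\Phi\zeta_{\omega_1}(x)=\zeta_{\omega_1}(x)$.
\end{proof}

\section{Appendix 2: Proofs}

\begin{proof}[Proof of Theorem \ref{selfrat}]
In Steps 1--3, $T$ is standard Borel. The set of pairs $((c,\beta,a),\mu)$ such that $\mu$ is a $\beta$-scenario and $a\in\BR(c,\rho_\mu)$ is then Borel. For such a pair, we say that $\mu$ \emph{justifies} $(c,\beta,a)$. By (D1), $\Gamma$ preserves analytic sets, so $\mc S_\alpha$ is analytic for countable $\alpha$.

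\emph{Step 1: Hierarchies of justifications.} For a Borel map $f:W\to W'$ and $\mu\in\Delta(T\times\Delta(W))$, let $f_\#\mu$ be the image of $\mu$ under $(t,\kappa)\mapsto(t,\kappa\circ f^{-1})$. We again write $\bar\mu=\int\kappa\,\mathrm d\mu$. Let $W_0=Y$, let $\pi_0$ be its identity map, and let
\[W_{n+1}=\big\{(y,\mu)\in Y\times\Delta(T\times\Delta(W_n))\mid(\pi_n)_\#\mu\text{ justifies }y\big\},\quad\pi_{n+1}(y,\mu)=y.\]
These spaces are standard Borel. Define $\psi_n:W_{n+1}\to W_n$ by $\psi_0=\pi_1$ and $\psi_{n+1}(y,\mu)=(y,(\psi_n)_\#\mu)$, so that $\pi_n\circ\psi_n=\pi_{n+1}$. Let $W_\infty$ be the inverse limit and $R$ its projection to $Y$. The set $R$ is analytic.

A point of $W_\infty$ over $y$ gives a consistent sequence $\mu_n\in\Delta(T\times\Delta(W_n))$. By (D5), applied twice, this sequence comes from a measure on $T\times\Delta(W_\infty)$. So $\bar\mu_0$ is the image of a measure on $W_\infty$, and $\bar\mu_0(R)=1$. Since $\mu_0$ justifies $y$, we get $R\subseteq\Gamma(R)$, and $R\subseteq\mc S$ by (\ref{post}).

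\emph{Step 2: Extending justifications.} For countable $\alpha$, define analytic sets $D^n_\alpha\subseteq W_n$ by $D^n_0=W_n$, $D^n_{\alpha+1}=\psi_n(D^{n+1}_\alpha)$, and intersections at limits. We claim that, for all $n$,
\begin{equation}\label{lift}
(y,\mu)\in W_{n+1}\text{ and }\bar\mu(D^n_\alpha)=1\quad\Longrightarrow\quad(y,\mu)\in D^{n+1}_\alpha.
\end{equation}
We use induction on $\alpha$. The initial and limit steps are immediate. Suppose $\bar\mu(D^n_{\alpha+1})=1$. By (D2), there is a Borel map $f:W_n\to W_{n+1}$ with $f(w)\in D^{n+1}_\alpha$ and $\psi_n(f(w))=w$ for $\bar\mu$-almost all $w$. Put $\mu'=f_\#\mu$. Then $(\psi_n)_\#\mu'=\mu$, so $(y,\mu')\in W_{n+2}$. Also $\bar\mu'(D^{n+1}_\alpha)=1$. The induction hypothesis gives $(y,\mu')\in D^{n+2}_\alpha$, and hence $(y,\mu)\in D^{n+1}_{\alpha+1}$.

For $n=0$, (\ref{lift}) gives $\Gamma(D^0_\alpha)\subseteq D^0_{\alpha+1}$. So $\mc S_\alpha\subseteq D^0_\alpha$ for all countable $\alpha$.

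\emph{Step 3: The fixed point.} Let $y\in\mc S$. Consider the tree on the disjoint union of the sets $\pi_n^{-1}(y)$ in which $w\in W_{n+1}$ is a child of $\psi_n(w)$. The child relation is Borel. If it were well founded, each node in $D^n_\alpha$ would have rank at least $\alpha$, by induction on $\alpha$. The root $y$ would then have uncountable rank, contrary to (D4). So the tree has an infinite branch, and $y\in R$. Thus $\mc S=R$ is analytic and $\mc S\subseteq\Gamma(\mc S)$. Conversely, $\Gamma(\mc S)\subseteq\mc S_{\alpha+1}$ for every countable $\alpha$, so $\Gamma(\mc S)\subseteq\mc S$.

\emph{Step 4: Arbitrary type spaces.} Define $J:Y\to Y^*$ by $J(x,a)=(\hat H(x),a)$. By (\ref{morphism}), the map $(t,\kappa)\mapsto(H(t),\kappa\circ J^{-1})$ sends each $\beta$-scenario $\mu$ to a $\beta\circ H^{-1}$-scenario $\mu^*$. The two induce the same conjecture, and $\bar\mu^*=\bar\mu\circ J^{-1}$.

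Every $\beta\circ H^{-1}$-scenario $\mu^*$ arises in this way. Let $r(\cdot\mid t^*)$ be a conditional distribution of $\kappa^*$ given $t^*$ under $\mu^*$. Let $k(\cdot\mid\kappa^*,x^*)$ be a conditional distribution of the action given $x^*$ under $\kappa^*$. It can be chosen jointly Borel \citep[Proposition 7.27]{BS} and always concentrated on available actions. Draw $t$ from $\beta$ and $\kappa^*$ from $r(\cdot\mid H(t))$, and put
\[\kappa(\mathrm dx,\mathrm da)=\tau(t)(\mathrm dx)\,k\big(\mathrm da\mid\kappa^*,\hat H(x)\big).\]
Almost surely, $\kappa^*$ has $X^*$-marginal $\tau(t)\circ\hat H^{-1}$, and then $\kappa\circ J^{-1}=\kappa^*$. The law of $(t,\kappa)$ is the required $\beta$-scenario.

For analytic $R^*\subseteq Y^*$, universal measurability implies that $\bar\mu$ is concentrated on $J^{-1}(R^*)$ exactly when $\bar\mu^*$ is concentrated on $R^*$. Hence $\Gamma(J^{-1}(R^*))=J^{-1}(\Gamma^*(R^*))$. It follows that $\mc S_\alpha=J^{-1}(\mc S^*_\alpha)$ for all $\alpha\le\omega_1$ and that $\Gamma(\mc S)=\mc S$. Maximality follows from (\ref{post}).
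\end{proof}

\begin{proof}[Proof of Lemma \ref{eqrat}]
Fix $x=(c,\beta)$. Choose a measurable strategy profile $\xi'$ that agrees with $\xi$ outside a $\Pi(x,\cdot)$-null set. The law $\mu$ of $(t,\tau(t)\otimes\xi')$ under $\beta$ is a $\beta$-scenario with $\rho_\mu=\rho_\xi(\beta)$. Its mean $\bar\mu=\Pi(x,\cdot)\otimes\xi'$ gives measure one to every measurable superset of $R$. Since $R$ is universally measurable, $\bar\mu$ is concentrated on $R$. This proves the first claim. If $\xi$ is an equilibrium, apply it to $R=\{(c,\beta,a)\mid a\in\BR(c,\rho_\xi(\beta))\}$ and use (\ref{post}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{topkis}]
The argument is that of \citet{Topkis}. By integration, $V$ is supermodular in $a$ and has increasing differences in $(a,\rho)$. So $\BR(c,\rho)$, like $\mc A(c)$, is a compact sublattice, and a maximizer of $h$ on such a set is its largest element. Let $\rho\succeq\rho'$ have largest best replies $a$ and $a'$. Suppressing $c$,
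\[0\le V(a',\rho')-V(a\wedge a',\rho')\le V(a',\rho)-V(a\wedge a',\rho)\le V(a\vee a',\rho)-V(a,\rho).\]
Thus $a\vee a'$ is a best reply to $\rho$, and $a\succeq a'$. Smallest elements are treated dually.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equilibrium}]
By duality, it suffices to treat $\bigvee\mc S$. The largest best reply $b(c,\rho)$ is Borel. For pure profiles, put $\Phi\zeta(c,\beta)=b(c,\rho_\zeta(\beta))$. Suppose that $\zeta\succeq\zeta'$ holds $\Pi((c,\beta),\cdot)$-almost surely. Then $m_\zeta(t)\succeq m_{\zeta'}(t)$ for $\beta$-almost all $t$, so $\rho_\zeta(\beta)\succeq\rho_{\zeta'}(\beta)$. This gives (\ref{local}). Apply Lemma \ref{fixed} with $B_{(c,\beta)}=\mc A(c)$ and $\zeta_0(c,\beta)=\max\mc A(c)$. The fixed point $\zeta_{\omega_1}$ is an equilibrium, so it is a selection of $\mc S$ by Lemma \ref{eqrat}. For countable $\alpha$, the map $\zeta_\alpha$ is measurable, since $\Phi$ and sequential limits preserve measurability.

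We show by induction that $\zeta_\alpha(x)$ is an upper bound of $\mc S_\alpha(x)$ for all $x$. The initial and limit steps are clear. Let $a\in\mc S_{\alpha+1}(c,\beta)$, so that $a\in\BR(c,\rho_\mu)$ for a $\beta$-scenario $\mu$ with $\bar\mu$ concentrated on $\mc S_\alpha$. For $\mu$-almost all $(t,\kappa)$, a draw $(c',\beta',a')$ from $\kappa$ satisfies $a'\preceq\zeta_\alpha(c',\beta')$ almost surely. Moreover, $(c',\zeta_\alpha(c',\beta'))$ has law $m_{\zeta_\alpha}(t)$, as this needs to be checked only on a countable generating algebra of $C\times A$. Hence $\rho_\mu\preceq\rho_{\zeta_\alpha}(\beta)$, and
\[a\preceq b(c,\rho_\mu)\preceq\zeta_{\alpha+1}(c,\beta).\]
Thus $\zeta_{\omega_1}(x)$ is the largest element of $\mc S(x)$.

Now let the game be continuous. For every $t$, the profiles $m_{\zeta_n}(t)$ converge weakly to $m_{\zeta_\omega}(t)$. By dominated convergence, the inequalities that make $\zeta_{n+1}(x)$ a best reply to $\zeta_n$ pass to the limit. So $\zeta_\omega$ is an equilibrium and hence a selection of $\mc S$. As it bounds $\mc S_\omega\supseteq\mc S$, it equals both $\bigvee\mc S_\omega$ and $\bigvee\mc S$.
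\end{proof}

\begin{remark}\label{finiteA}
If $A$ is finite, each $\zeta_\alpha$ in this proof is a selection of $\mc S_\alpha$. At successors, this follows from Lemma \ref{eqrat}. At limits, it holds because the earlier values at each $x$ are eventually constant. So $\bigvee\mc S_\alpha=\zeta_\alpha$ is measurable for countable $\alpha$, and so is $\bigwedge\mc S_\alpha$ by duality.
\end{remark}

The proof of Theorem \ref{dichotomy} needs some properties of the relation $\to$. We write $p\to\pm q$ if $p\to q$ or $p\to-q$.

\begin{lemma}\label{switches}
The following hold under the assumptions of Theorem \ref{dichotomy}.
\begin{itemize}
\item[(a)] If $(c,a,a'')\to q$ and $a'\in\mc A(c)$, then $(c,a,a')\to q$ or $(c,a',a'')\to q$. The set of switches that encourage $q$ is open.
\item[(b)] Let $m,m'\in M$ be the laws of $(c,a)$ and $(c,a')$ for a random switch $(c,a,a')$ that almost surely does not encourage $-q$. Then $d_q(s,m)\ge d_q(s,m')$ for all $s$.
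\item[(c)] If $p$ encourages a switch of $c$ and a switch of $c$ encourages $q$, then $p\to r\to\pm q$ for some switch $r$ of $c$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Compare both sides of the defining inequality with $d_q(s,m^\circ+\eta\delta_{(c,a')})$. Openness follows from continuity, or from the finiteness of $A$.

(b) If the random switch takes finitely many values, pass from $m'$ to $m$ by moving one atom at a time. No step lowers $d_q$. Otherwise the game is continuous. The law of the random switch is a weak limit of finitely supported laws with $C$-marginal $\nu$ on the closed set of switches that do not encourage $-q$, and the inequality passes to the limit.

(c) Define two relations on $\mc A(c)$. Let $a\,E_1\,a'$ if $p$ encourages neither $(c,a,a')$ nor its reverse. Let $a\,E_2\,a'$ if neither of these two switches encourages $q$. Both are equivalence relations: $E_1$ because $d_{(c,a,a'')}=d_{(c,a,a')}+d_{(c,a',a'')}$, and $E_2$ by (a). By hypothesis, each has at least two classes.

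Suppose every pair were related by $E_1$ or $E_2$. Take $a,a'$ in different $E_1$-classes, so that $a\,E_2\,a'$. Every action is $E_1$-unrelated to one of them and hence $E_2$-related to both. Then $E_2$ has only one class, a contradiction. So some pair is related by neither, and one of its two orientations is the required $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}(a)]
Partition $C$ into the strongly connected components of the influence relation, listed so that no component influences an earlier one. By Lemma \ref{switches}(b), applied to $q$ and $-q$, the behavior of later components does not affect the gains, and hence the best replies, of earlier ones. We can therefore treat the components in order. It suffices to fix a component $K$ and a pure profile $\xi_0$, and to change $\xi_0$ on $K$ so that all types with characteristics in $K$ play best replies. From now on, all switches are switches of characteristics in $K$.

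\emph{Step 1: Orienting switches.} Call a switch \emph{active} if it encourages some switch, \emph{sensitive} if it is encouraged by some switch, and \emph{live} if it is both. Each property is preserved by reversal.

Let $p$ be active and $q$ sensitive. There is a chain of influence $c_1,\dots,c_k$ in $K$, with $k\ge1$, such that $p$ encourages a switch of $c_1$ and a switch of $c_k$ encourages $q$. Applying Lemma \ref{switches}(c) at $c_1,\dots,c_k$ in turn gives a path
\begin{equation}\label{path}
p\to r_1\to\dots\to r_k\to\pm q.
\end{equation}
In particular, every active switch encourages a live one.

If there is no live switch, let $L=\emptyset$. Otherwise, fix a live $p_0$, and let $L$ be the set of live switches that can be reached from $p_0$ by a path of positive length. For each live $q$, at least one of $q$ and $-q$ is in $L$, by (\ref{path}). They cannot both be in $L$. Indeed, by (\ref{path}) and reversal, one of them has a path to $-p_0$, and the game is not frustrated. It follows that no member of $L$ encourages a member of $-L$.

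\emph{Step 2: Ordering actions.} For $c\in K$ and $a,a'\in\mc A(c)$, write $a\succeq_ca'$ if $(c,a,a')$ encourages no member of $-L$. By Lemma \ref{switches}(a), this is a closed preorder. Write $\sim_c$ and $\succ_c$ for its symmetric and strict parts. For $p=(c,a,a')$, we have:
\begin{itemize}
\item[(O1)] $a\sim_ca'$ if and only if $p$ is not active.
\item[(O2)] If $p$ is sensitive, then $a$ and $a'$ are comparable, and $a\succ_ca'$ if and only if $p\in L$.
\end{itemize}
The ``if'' part of (O1) is clear. If $p$ is active, it encourages a live switch, so $p$ or $-p$ encourages a member of $-L$. This proves (O1). For (O2), a sensitive switch is inactive, in $L$, or in $-L$. By Step 1 and (O1), these cases give $a\sim_ca'$, $a\succ_ca'$, and $a'\succ_ca$, respectively.

For $c\notin K$, declare all available actions equivalent. Let $B$ be the quotient of the graph of $\mc A$ by these equivalences, with different characteristics incomparable. It is compact metrizable and has a closed partial order. Let $h$ be continuous and strictly increasing on $B$, and regard it also as a function of $(c,a)$. Break ties among actions lexicographically, first by $h$ and then by a fixed separating sequence of continuous functions. Let $b(c,\rho)$ be the best reply selected in this way. It is Borel.

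\emph{Step 3: Comparing best replies.} Let $e(\rho)$ be the joint law, under $\rho$, of the state and the restriction of the action profile to characteristics outside $K$. Let $c\in K$ and $e(\rho)=e(\rho')$, and suppose that $a=b(c,\rho)$ and $a'=b(c,\rho')$ differ. Then $p=(c,a,a')$ is sensitive. Otherwise, by Lemma \ref{switches}(b), $d_p$ would not depend on behavior in $K$, and
\[0\le\int d_p\,\mathrm d\rho=\int d_p\,\mathrm d\rho'\le0.\]
Both actions would be best replies to both conjectures, which contradicts the use of a fixed tie-breaking rule. By (O2), the set
\[G(c,\rho)=\{b(c,\rho')\mid e(\rho')=e(\rho)\}\]
is therefore totally preordered by $\succeq_c$, and so is its closure.

For open $O$, the set of $\rho$ such that this closure meets $O$ is analytic. By the measurable maximum theorem \citep[Theorem 18.19]{AB}, there is a universally measurable maximizer $g(c,\rho)$ of $h$ on the closure. It is an upper bound of $G(c,\rho)$.

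\emph{Step 4: The fixed point.} Let $B_{(c,\beta)}$ be the set of classes of characteristic $c$, and let $F$ be as in Lemma \ref{fixed}. For $\zeta\in F$, let $\tilde\zeta$ be the pure profile that follows $\xi_0$ outside $K$ and, in $K$, plays the action that the tie-breaking rule selects from the class $\zeta(x)$. Let $\Phi\zeta(c,\beta)$ be the class of $b(c,\rho_{\tilde\zeta}(\beta))$.

Condition (\ref{local}) is trivial for $c\notin K$. Let $c\in K$, and suppose that $\zeta\succeq\zeta'$ holds $\Pi((c,\beta),\cdot)$-almost surely. Put $\rho=\rho_{\tilde\zeta}(\beta)$, $\rho'=\rho_{\tilde\zeta'}(\beta)$, $a=b(c,\rho)$, and $a'=b(c,\rho')$. If $a\succeq_ca'$ fails, then Step 3 and (O2) give $a'\succ_ca$ and $q=(c,a',a)\in L$. Lemma \ref{switches}(b), applied at $\beta$-almost every $t$, yields
\[\int d_q\,\mathrm d\rho\ge\int d_q\,\mathrm d\rho'\ge0.\]
So $a'$ is a best reply to $\rho$ with a larger value of $h$ than $a$, a contradiction. This proves (\ref{local}).

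For $c\in K$, let $\zeta_0(c,\beta)$ be the class of $g(c,\rho_{\xi_0}(\beta))$; outside $K$ there is only one class. Then $\zeta_0\succeq\Phi\zeta_0$, so Lemma \ref{fixed} gives a fixed point $\zeta$. Change $\tilde\zeta(c,\beta)$ to $b(c,\rho_{\tilde\zeta}(\beta))$ for $c\in K$. Each action is replaced by an equivalent one. By (O1) and Lemma \ref{switches}(b), no gain in $K$ changes. So all types with characteristics in $K$ play best replies to the new profile.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}(b)]
It suffices to construct one type space without an equilibrium. Let $p_0\to\dots\to p_n=-p_0$, with $p_i=(c_i,a_i,a_i')$. For $i=1,\dots,n$, let $s_i$, $\eta_i$, and $m_i^\circ$ witness $p_{i-1}\to p_i$ as in (\ref{arrow}).

\emph{Step 1: Two thresholds for each switch.} For $\vartheta\in[0,1]$, let
\[g_i(\vartheta)=d_{p_i}\Big(s_i,\;m_i^\circ+\eta_i\vartheta\,\delta_{(c_{i-1},a_{i-1})}+\eta_i(1-\vartheta)\,\delta_{(c_{i-1},a'_{i-1})}\Big).\]
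Then $\gamma_i=(g_i(1)-g_i(0))/3$ is positive. Put $r_{ij}=g_i(0)+j\gamma_i$ for $j\in\{1,2\}$. By (R1), $d_{p_i}$ takes both signs. So there are $t_{ij}\in S\times M$ and $\lambda_{ij}\ge0$ with $\lambda_{ij}d_{p_i}(t_{ij})=-r_{ij}$. Let
\[u_{ij}(a,m)=v(c_i,a,s_i,m)+\lambda_{ij}v(c_i,a,t_{ij}).\]
Choose disjoint open neighborhoods $U_i$ of $a_i$ and $U_i'$ of $a_i'$ in $\mc A(c_i)$, and put $U_0=U_n'$ and $U_0'=U_n$. We take them so small that
\begin{equation}\label{approx}
\big|u_{ij}(a,m)-u_{ij}(a',m)-(g_i(\vartheta)-r_{ij})\big|<\gamma_i/2
\end{equation}
whenever $a\in U_i$, $a'\in U_i'$, and $m=m_i^\circ+\eta_i\,\delta_{c_{i-1}}\otimes\chi$ for a probability measure $\chi$ with $\chi(U_{i-1})=\vartheta$ and $\chi(U_{i-1}')=1-\vartheta$. For finite $A$, singletons make the left side zero. For a continuous game, we use uniform continuity on the compact space $A\times M$.

By (R2), choose $\rho_i$ with $\BR(c_i,\rho_i)=\{a_i,a_i'\}$. On the compact set $\mc A(c_i)\setminus(U_i\cup U_i')$, the function $V(c_i,\cdot,\rho_i)$ is bounded away from its maximum over $\mc A(c_i)$. The functions $u_{ij}$ are bounded. So there is $\epsilon>0$ such that, for all $i$, $j$, and $m$, every maximizer on $\mc A(c_i)$ of
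\begin{equation}\label{objective}
V(c_i,\cdot,\rho_i)+\epsilon\,u_{ij}(\cdot,m)
\end{equation}
lies in $U_i\cup U_i'$.

\emph{Step 2: The type space.} Let $Z=\{1,2\}^{\mathbb N}$, and write $z^+=(z_2,z_3,\dots)$ for the shift of $z$. Let $T$ be the disjoint union of $S\times M$ and $\{1,\dots,n\}\times Z$. Fix $m_*\in M$, and let $\iota(c,a)=(c,\delta_{(s(c,a),m_*)})$. This is a type for which $a$ is strictly dominant. Writing $j=z_1$, define beliefs
\[\beta_i(z)=\frac{\rho_i+\epsilon\,\delta_{(i,z)}+\epsilon\lambda_{ij}\,\delta_{t_{ij}}}{1+\epsilon+\epsilon\lambda_{ij}}\quad(1\le i\le n),\qquad\beta_0(z)=\beta_n(z).\]
Complete the type space with the Borel maps
\begin{align*}
\sigma(s,m)&=s,&\tau(s,m)&=m\circ\iota^{-1},\\
\sigma(i,z)&=s_i,&\tau(i,z)&=m_i^\circ\circ\iota^{-1}+\eta_i\,\delta_{(c_{i-1},\beta_{i-1}(z^+))}.
\end{align*}

\emph{Step 3: Equilibrium conditions.} Suppose $\xi$ is an equilibrium. The type $\iota(c,a)$ plays $a$, so $m_\xi(s,m)=m$. The type $(c_i,\beta_i(z))$ therefore maximizes (\ref{objective}) with $j=z_1$ and $m=m_\xi(i,z)$. Let $f_i(z)$ be the probability that it plays in $U_i$. The remaining probability is on $U_i'$, and $f_0=1-f_n$. So (\ref{approx}) applies to $m$ with $\vartheta=f_{i-1}(z^+)$.

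If $a\in U_i$ maximizes (\ref{objective}), then $u_{ij}(a,m)\ge u_{ij}(a_i',m)$, because $a_i'$ maximizes the first term. The symmetric statement holds for $U_i'$. By (\ref{approx}),
\[f_i(z)>0\ \Longrightarrow\ g_i(\vartheta)>r_{ij}-\gamma_i/2,\qquad f_i(z)<1\ \Longrightarrow\ g_i(\vartheta)<r_{ij}+\gamma_i/2.\]
This has two consequences. First, if $f_{i-1}(z^+)\in\{0,1\}$, then $f_i(z)=f_{i-1}(z^+)$. Second, for given $z^+$, we have $0<f_i(z)<1$ for at most one value of $z_1$.

\emph{Step 4: The contradiction.} Let $P$ be the fair coin-tossing measure on $Z$. The functions $f_i$ are universally measurable, and the two consequences give
\[P(0<f_i<1)\le\tfrac12P(0<f_{i-1}<1),\qquad i=1,\dots,n.\]
Since $f_0=1-f_n$, all these probabilities vanish. So, almost surely, $f_n(z)\in\{0,1\}$ and $f_n(z)=1-f_n(z_{n+1},z_{n+2},\dots)$. Then $f_n$ is almost surely invariant under the $2n$-fold shift, which is ergodic. Hence $f_n$ is almost surely a constant in $\{0,1\}$ that equals one minus itself. This is impossible.
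\end{proof}

\begin{proof}[Proof of Corollary \ref{supermodular}]
Under (iii) with linear orders, upward switches encourage only upward switches, and downward switches only downward ones. So the game is not frustrated and has an equilibrium. Conversely, suppose there is an equilibrium. The game is then not frustrated, by Theorem \ref{dichotomy}(b). In the proof of part (a), irreducibility gives $K=C$ and makes every nontrivial switch live. By (O1) and (O2), each $\succeq_c$ is a closed linear order, and $L$ is the set of nontrivial upward switches. Now (iii) follows from Lemma \ref{switches}(b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{infinite}]
Let $C=\{1,2,\dots\}$ with $\nu(c)=2^{-c}$, let $A=\{0,1\}$, and let $S=\{-1,1\}\times\{-1,\frac13,\frac23\}$. In state $(e,r)$, characteristic $c$ receives $a\,e\,(\vartheta_{c+1}-r)$, where $\vartheta_{c+1}$ is the fraction of characteristic $c+1$ that plays $1$. The states with $r=-1$ make the game rich. It is not frustrated, because only $c+1$ influences $c$.

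Let $T=(\{-1,1\}\times\{\frac13,\frac23\})^{\mathbb N}$, with coordinates $t_k=(e_k,r_k)$, shift $t^+$, and uniform product measure $P$. At $t$, the state of nature is $t_1$ and everyone has belief $\delta_{t^+}$. In an equilibrium, let $f_c(t)$ be the probability that $(c,\delta_t)$ plays $1$. Mixing requires $f_{c+1}(t^+)=r_1$, so $P(0<f_c<1)\le\frac12P(0<f_{c+1}<1)$ for all $c$. All these probabilities therefore vanish. It follows that, almost surely and for every $k$,
\[2f_1(t)-1=e_1\cdots e_k\,\big(2f_{k+1}(t_{k+1},t_{k+2},\dots)-1\big).\]
The conditional expectation of $2f_1-1$ given $t_1,\dots,t_{k-1}$ is thus zero for every $k$. By martingale convergence, $f_1=1/2$ almost surely, a contradiction.
\end{proof}

\section{Appendix 3: The canonical type space}

We recall the construction in the form that we use. It follows \citet{MZ} and, for large games, BGRW. For a measurable space $\Omega$, let
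\[\Psi(\Omega)=S\times\Delta_\nu\big(C\times\Delta(\Omega)\big).\]
A measurable map $f:\Omega\to\Omega'$ induces a measurable map $\Psi(f):\Psi(\Omega)\to\Psi(\Omega')$, which replaces each belief $\beta$ by $\beta\circ f^{-1}$. Let $T_0=S$ and $T_{n+1}=\Psi(T_n)$. The first bonding map $T_1\to T_0$ is the projection, and each later one is obtained by applying $\Psi$ to the preceding one. The inverse limit $T^*$ is standard Borel. Two applications of (D5) give
\[T^*\cong\varprojlim\Psi(T_n)\cong\Psi(T^*),\]
and the two components of this isomorphism are $\sigma^*$ and $\tau^*$.

For any type space, put $H_0=\sigma$ and $H_{n+1}=\Psi(H_n)\circ(\sigma,\tau)$. These maps are measurable and, by induction, compatible with the bonding maps. They define $H:T\to T^*$. Equation (\ref{morphism}) holds because both sides have the same image in every $\Psi(T_n)$.

\end{document}
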